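\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Om}{\Omega_{\rm m}}
\newcommand{\Oc}{\Omega_{\rm curv}}
\newcommand{\rhom}{\tilde\rho_{\rm m}}
\newcommand{\Rs}{{}^{(3)}\!R}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title{\bf Global de Sitter attractors of coupled curvature-matter systems in $f(R)$ gravity: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a de Sitter state is the global attractor of an $f(R)$ cosmology in which dark matter exchanges energy with the curvature sector. For a class of interactions we construct one Lyapunov function that works for every $f$ with $R$, $f'$, $f''$ and $Rf'-f$ positive. It remains valid with baryons and radiation, and in the non-tilted Bianchi types I--VIII. It gives explicit basins of attraction and, apart from marginal couplings, necessary and sufficient conditions on $f$ for global attraction. For the interaction $\cQ=\alpha H\rhom(1+\Oc)$ we settle two standard models at every value of $\alpha$. The power-law model $R-\gamma R^n$, $0<n<1$, has a global de Sitter attractor if and only if $\alpha>-3$. The final matter fraction is $\Omega_*=2+3/\alpha$ for $\alpha<-3/2$ and zero otherwise. The generalized $\Lambda$-CDM model $(R^b-\Lambda)^c$, $bc\ge1$, has one if and only if, in addition, $bc(1+\Omega_*)<2$. These results extend, and in part reverse, the conclusions of an earlier linear analysis on a two-dimensional section of the phase space.
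\end{abstract}

\section{Introduction}

Supernova distances show that the expansion of the universe is accelerating \cite{Riess,Perlmutter}. A cosmological constant accounts for this, but does not explain why the densities of dark matter and dark energy are comparable today. In $f(R)$ gravity the acceleration comes from the geometric part of the action \cite{DFT}. If this curvature sector also exchanges energy with dark matter, there can be de Sitter states with a constant nonzero ratio of the two densities. Such a state bears on the coincidence problem only if it attracts a large set of initial data.

Without interaction, the critical points of flat $f(R)$ cosmology and their linear stability were classified by Amendola, Gannouji, Polarski and Tsujikawa \cite{AGPT}. Samart, Silasan and Channuie \cite{Samart} added an exchange term proportional to $H\rhom$. Chatterjee, Roy, Dey and Bandyopadhyay \cite{CRDB} studied
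\begin{equation}
\cQ=\alpha H\rhom\,\Oc \label{eq:Qprod}
\end{equation}
in the presence of radiation, and found a de Sitter point at which matter and curvature coexist. Chatterjee \cite{Chatterjee} considered
\begin{equation}
\cQ=\alpha H\rhom\,(1+\Oc) \label{eq:Qmain}
\end{equation}
and froze one of the three dynamical variables at its de Sitter value. In the resulting planar system, the coexistence point $P_2$ was reported to attract in the generalized $\Lambda$-CDM model for $\alpha<-2.15$ and $1.85<bc<2.25$. In the power-law model only the vacuum point $P_1$ was found to attract. Chatterjee and Gong \cite{CG} later treated a coupling that is singular at $\Oc=0$. These studies use linearization and numerical integration in a flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) background.

Nonlinear results are known for conserved matter. Wald's no-hair theorem \cite{Wald} was extended to quadratic gravity by Cotsakis and Miritzis \cite{CM} and to more general $f(R)$ theories by Macnay \cite{Macnay}. Global FLRW phase portraits of quadratic gravity are given in \cite{ACU,ALM}. Those arguments use vacuum, energy conditions or a steadily decreasing matter density. They do not apply near $P_2$, where the density tends to a positive constant and can either rise or fall.

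Here we give a nonlinear treatment of the interacting system. The main step is to divide the squared Einstein-frame Hubble rate by $\rhom^{\,\Omega_*}$, where $\Omega_*$ is the matter fraction of the de Sitter state. The monotonicity of that Hubble rate for ordinary matter is standard. So is the idea of adapting a monotone function to a particular equilibrium \cite{HU}. What is new is that this quotient decreases in the interacting theory, at a rate that does not involve $f$. This leads to a convergence theorem with explicit basins (Theorem~\ref{th:conv}) and to a characterization of the theories with a global attractor (Theorem~\ref{th:global}).

Sec.~\ref{Sec:2} sets up the field equations and the class of interactions. Sec.~\ref{Sec:3} derives the evolution equations and the Lyapunov function. Sec.~\ref{Sec:4} proves the two theorems and applies them to the generalized $\Lambda$-CDM and power-law models. Sec.~\ref{Sec:5} summarizes the results and their scope.

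\section{Framework of the interacting system in homogeneous $f(R)$ cosmology}
\label{Sec:2}

Let $F=f'(R)$, $U=RF-f$ and $\kappa^2=8\pi G$. The metric field equation is
\begin{equation}
F\,G_{\mu\nu}=\kappa^2\tilde T_{\mu\nu}-\tfrac12U g_{\mu\nu}+(\nabla_\mu\nabla_\nu-g_{\mu\nu}\square)F .
\label{eq:field}
\end{equation}
Throughout, $f$ is $C^3$ on an interval $I=(R_-,R_+)\subset(0,\infty)$, on which
\begin{equation}
F>0,\qquad F'>0,\qquad U>0. \label{eq:viable}
\end{equation}
The first two inequalities are the usual viability conditions \cite{DFT}. The third makes the curvature energy density positive at constant $R$. Note that $dU/dF=R>0$. A solution is followed for as long as $R\in I$ and $H>0$.

We take a non-tilted spacetime of Bianchi type I--VIII, with mean Hubble rate $H=\dot a/a$ and shear $\sigma_{ij}$. Its spatial scalar curvature satisfies $\Rs\le0$ \cite{Wald}. Flat and open FLRW spacetimes are special cases. The matter consists of dark matter and any finite number of uncoupled fluids with constant $w_j\ge0$, such as baryons and radiation. All densities are non-negative and obey
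\begin{equation}
\dot{\tilde\rho}_{\rm m}+3H\rhom=-\cQ,\qquad
\dot{\tilde\rho}_j+3(1+w_j)H\tilde\rho_j=0 . \label{eq:cont}
\end{equation}
Eq.~\eqref{eq:field} implies $\nabla^\mu\tilde T_{\mu\nu}=0$, so the exchange must be balanced by a stress. We include it in $\tilde T_{\mu\nu}$ as an isotropic pressure $\cQ/3H$. In flat FLRW spacetime this gives exactly the autonomous systems of \cite{CRDB,Chatterjee}.\footnote{Those papers print the continuity equation for $\rhom/F$, but their autonomous equations correspond to Eq.~\eqref{eq:cont}. We follow the autonomous equations.}

Write $|\sigma|^2=\sigma_{ij}\sigma^{ij}$. The normal component of Eq.~\eqref{eq:field} and the $3+1$ expression for $R$ are
\begin{align}
3H^2&=\frac{\kappa^2}{F}\Big(\rhom+\sum_j\tilde\rho_j\Big)+\kappa^2\rho_{\rm curv}+\frac{|\sigma|^2-\Rs}{2},
\qquad \kappa^2\rho_{\rm curv}=\frac{U-6H\dot F}{2F},\label{eq:fried}\\
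R&=6\dot H+12H^2+|\sigma|^2+\Rs .\label{eq:ricci}
\end{align}
The trace-free spatial equation is $\dot\sigma^i{}_j+(3H+\dot F/F)\sigma^i{}_j=-S^i{}_j$, where $S_{ij}$ is the trace-free spatial Ricci tensor. The variation formula for the scalar curvature and the momentum constraint give $d\,\Rs/dt=-2H\,\Rs-2\sigma^{ij}S_{ij}$. The terms containing $S_{ij}$ cancel in the combination
\begin{equation}
\frac{d}{dt}\big(|\sigma|^2-\Rs\big)=-\Big(6H+\frac{2\dot F}{F}\Big)|\sigma|^2+2H\,\Rs .\label{eq:shear}
\end{equation}

We define the density parameters
\begin{equation}
\Om=\frac{\kappa^2\rhom}{3FH^2},\quad
\Omega_j=\frac{\kappa^2\tilde\rho_j}{3FH^2},\quad
\Omega_\sigma=\frac{|\sigma|^2}{6H^2},\quad
\Omega_k=-\frac{\Rs}{6H^2},\quad
\Oc=\frac{\kappa^2\rho_{\rm curv}}{3H^2}.
\end{equation}
All but the last are non-negative. Eq.~\eqref{eq:fried} becomes
\begin{equation}
\Omega\equiv1-\Oc=\Om+Y,\qquad Y\equiv\sum_j\Omega_j+\Omega_\sigma+\Omega_k\ge0 .
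\end{equation}

We consider interactions of the form
\begin{equation}
\cQ=H\rhom\,[\Gamma(\Omega)-3],\qquad\text{so that}\qquad \dot{\tilde\rho}_{\rm m}=-H\,\Gamma(\Omega)\,\rhom ,
\end{equation}
with $\Gamma\in C^2(\mathbb R)$. We call the interaction \emph{admissible} if $\Gamma(2)\ge3$ and one of the following holds.
\begin{itemize}
\item[(A)] $\Gamma>0$ on $(0,2]$. We then set $\Omega_*=0$, and call the interaction \emph{marginal} if $\Gamma(0)=0$.
\item[(B)] $\Gamma(\Omega)=\beta(\Omega)(\Omega-\Omega_*)$ on $[0,2]$, where $0<\Omega_*<1$, $\beta$ is continuous, and
\begin{equation}
0<\beta(\Omega)\,\Omega_*(2-\Omega_*)\le\tfrac{10}{3}. \label{eq:sector}
\end{equation}
\end{itemize}
We write $Z_*=1-\Omega_*$ and $M=\max_{[0,2]}|\Gamma|$.

For the interaction \eqref{eq:Qmain}, $\Gamma=3+\alpha(2-\Omega)$. It is of type (A) for $\alpha\ge-3/2$. For $-3<\alpha<-3/2$ it is of type (B), with $\Omega_*=2+3/\alpha$, and the product in Eq.~\eqref{eq:sector} equals $3\Omega_*<3$. It is therefore admissible for every $\alpha>-3$.

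For the interaction \eqref{eq:Qprod}, $\Gamma=3+\alpha(1-\Omega)$. It is of type (A) for $-3\le\alpha\le0$. For $-5\le\alpha<-3$ it is of type (B), with $\Omega_*=1+3/\alpha$, and the product equals $|\alpha|-9/|\alpha|\le16/5$.

Unless stated otherwise, the interaction is assumed admissible from now on.

\section{Dynamical analysis of the interacting system for general $f(R)$}
\label{Sec:3}

We use $N=\ln a$ and the variables of \cite{AGPT},
\begin{equation}
X_1=-\frac{\dot F}{HF},\qquad X_2=-\frac{f}{6FH^2},\qquad X_3=\frac{R}{6H^2},
\end{equation}
together with
\begin{equation}
Z=X_2+X_3=\frac{U}{6FH^2}>0,\qquad
\lambda=\frac{d\ln U}{d\ln F}=\frac{RF}{U},\qquad m=\frac{RF'}{F}.
\end{equation}
Then $X_3=\lambda Z>0$, and Eqs.~\eqref{eq:fried} and \eqref{eq:ricci} read
\begin{equation}
1-X_1=\Omega+Z,\qquad h\equiv\frac{d\ln H}{dN}=X_3-2-\Omega_\sigma+\Omega_k . \label{eq:constraint}
\end{equation}
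In particular $X_1<1$. Put
\begin{equation}
\Theta=\Gamma\Om+\sum_j3(1+w_j)\Omega_j+6\Omega_\sigma+2\Omega_k\ \ge\ \Gamma\Om+2Y. \label{eq:Theta}
\end{equation}
Differentiating the definitions, with Eqs.~\eqref{eq:cont} and \eqref{eq:shear}, gives
\begin{align}
\frac{d\Om}{dN}&=(X_1-2h-\Gamma)\,\Om, \label{eq:dOm}\\
\frac{d\Omega}{dN}&=(X_1-2h)\,\Omega+X_1(\Omega_\sigma-\Omega_k)-\Theta, \label{eq:dO}\\
\frac{dZ}{dN}&=(X_1-2h)\,Z-X_1X_3 . \label{eq:dZ}
\end{align}
Adding the last two equations and using Eq.~\eqref{eq:constraint}, we obtain
\begin{equation}
\frac{dX_1}{dN}=\Theta+X_1+X_1^2+h\,(2-X_1). \label{eq:dX}
\end{equation}
For $Y=0$ and the interaction \eqref{eq:Qmain}, the right side equals
$-1-X_1X_3-X_3-3X_2+X_1^2+\alpha\Om(1+\Oc)$, as in \cite{Chatterjee}.

We work in the region
\begin{equation}
\cD=\{R\in I,\ H>0,\ \Omega\le2\},\qquad\text{with the further condition $\Om>0$ in case (B).}
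\end{equation}
The bound $\Omega\le2$ is weaker than the physical requirement $\Oc\ge0$.

\begin{lemma}\label{lem:inv}
A solution that starts in $\cD$ remains in $\cD$. If $R$ stays in a compact subset of $I$ and $Z$ in a compact subset of $(0,\infty)$, then the solution exists for all future time and $N\to\infty$.
\end{lemma}

\begin{proof}
Eq.~\eqref{eq:dOm} preserves $\Om>0$. At $\Omega=2$ we have $X_1=-1-Z<-1$ and $2+\Omega_\sigma-\Omega_k\ge0$. Since $\Gamma(2)\ge3$ and $w_j\ge0$, we also have $\Theta\ge6+3\Omega_\sigma-\Omega_k$. Hence
\[
\frac{d\Omega}{dN}=X_1(2+\Omega_\sigma-\Omega_k)-4h-\Theta\le-4X_3-2\Omega_k<0 ,
\]
so $\Omega$ cannot rise above $2$.

In a left-invariant frame the field equations form a $C^1$ system of ordinary differential equations. The unknowns are the spatial metric, the extrinsic curvature, $F$, $\dot F$ and the densities. Under the stated bounds, $H^2=U/(6FZ)$ lies between positive constants. Then $\Omega\le2$ and Eq.~\eqref{eq:constraint} bound $|\sigma|$, $\dot F$ and the densities. Bounded $H$ and $|\sigma|$ keep the spatial metric and its inverse bounded on finite time intervals. The solution therefore continues for all $t$, and the lower bound on $H$ gives $N\to\infty$.
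\end{proof}

The Hubble rate of the Einstein-frame metric $Fg_{\mu\nu}$ is $H_E=H(2-X_1)/(2\sqrt F)>0$. When we differentiate it with Eq.~\eqref{eq:dX}, the terms containing $h$ cancel:
\begin{equation}
\frac{d\ln H_E^2}{dN}=2h+X_1-\frac{2}{2-X_1}\frac{dX_1}{dN}=-\frac{3X_1^2+2\Theta}{2-X_1}. \label{eq:HE}
\end{equation}
In case (B), $\Theta$ takes both signs, so $H_E$ is not monotone. We use instead
\begin{equation}
\cL=V(R)\,\mathcal G,\qquad
V=\frac{U^{1-\Omega_*}}{F^2},\qquad
\mathcal G=\frac{(1+\Omega+Z)^2}{4}\Big(\frac{Z_*}{Z}\Big)^{Z_*}\Big(\frac{\Omega_*}{\Om}\Big)^{\Omega_*}. \label{eq:L}
\end{equation}
Powers with exponent $\Omega_*=0$ are read as $1$. From $H^2=U/(6FZ)$ and $\kappa^2\rhom=U\Om/(2Z)$ we find
\begin{equation}
\cL=\text{const}\times\frac{H_E^2}{\rhom^{\,\Omega_*}} . \label{eq:L2}
\end{equation}

Two properties of $\mathcal G$ will be needed. First, the weighted arithmetic-geometric mean inequality gives
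\[
(Z/Z_*)^{Z_*}(\Om/\Omega_*)^{\Omega_*}\le Z+\Om\le Z+\Omega\le\tfrac14(1+\Omega+Z)^2 .
\]
Thus $\mathcal G\ge1$, with equality only at $Z=Z_*$, $\Om=\Omega_*$, $Y=0$. Second, $\Om\le2$ and $0<Z_*\le1$ on $\cD$. An upper bound on $\mathcal G$ therefore confines $Z$ to a compact subset of $(0,\infty)$. In case (B) it also keeps $\Om$ away from zero.

\begin{lemma}\label{lem:lyap}
There is $\epsilon>0$, depending only on $\Gamma$, such that on $\cD$
\begin{equation}
\frac{d\ln\cL}{dN}\le-\frac{\epsilon\,\cE}{1+\Omega+Z},\qquad
\cE\equiv X_1^2+(\Omega-\Omega_*)\Gamma(\Omega)+Y. \label{eq:decay}
\end{equation}
Each of the three terms of $\cE$ is non-negative.
\end{lemma}

\begin{proof}
By Eqs.~\eqref{eq:HE} and \eqref{eq:L2}, $d\ln\cL/dN=-\Delta/(2-X_1)$, where $2-X_1=1+\Omega+Z$ and
\begin{equation}
\Delta=3X_1^2+2\Theta-\Omega_*\Gamma\,(2-X_1)\ \ge\ 3X_1^2+\Omega_*\Gamma X_1+2\Gamma\,(\Om-\Omega_*)+4Y .
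\end{equation}
We must show that $\Delta\ge\epsilon\cE$.

In case (A), $\Gamma\Om+Y\ge\min(\Gamma,1)\,\Omega\ge\Omega\Gamma/(1+M)$, and the claim follows.

In case (B), put $\xi=\Omega_*\Gamma$. The inequality $\xi X_1\ge-\frac52X_1^2-\frac1{10}\xi^2$ gives
\[
\Delta\ge\tfrac12X_1^2+\Phi(Y),\qquad
\Phi(y)\equiv2(\Omega-\Omega_*-y)\,\Gamma+4y-\tfrac1{10}\xi^2 .
\]
At fixed $\Omega$, the function $\Phi$ is affine on $0\le y\le\Omega$, so we estimate it at the two ends. Eq.~\eqref{eq:sector} implies $\beta\Omega_*^2\le10/3$. Therefore
\[
\Phi(0)=\Big(2-\frac{\beta\Omega_*^2}{10}\Big)(\Omega-\Omega_*)\Gamma\ \ge\ \tfrac53(\Omega-\Omega_*)\Gamma\ \ge0 .
\]
For $\Omega\le2$ we have $(\Omega-\Omega_*)/(2-\Omega_*)\le\Omega/2$, so Eq.~\eqref{eq:sector} also gives $-\frac{10}3\le\xi\le\frac53\Omega$. The function $2\xi+\xi^2/10$ increases on this range. Hence
\[
\Phi(\Omega)=4\Omega-2\xi-\tfrac1{10}\xi^2\ \ge\ \tfrac23\Omega-\tfrac5{18}\Omega^2\ \ge\ \tfrac19\Omega .
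\]
Linear interpolation yields $\Phi(Y)\ge Y/9$. The slope of $\Phi$ is at least $-2M$, so
\[
\tfrac53(\Omega-\Omega_*)\Gamma\le\Phi(0)\le\Phi(Y)+2MY\le(1+18M)\,\Phi(Y).
\]
Thus each term of $\cE$ is at most a constant multiple of $\Delta$.
\end{proof}

\section{Global phase-space analysis of the de Sitter states}
\label{Sec:4}

A de Sitter critical point has $X_1=0$, $X_3=2$, $Y=0$ and $\Om\Gamma(\Om)=0$. The two possibilities are listed in Table~\ref{Tab:1}, with the names used in \cite{Chatterjee}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Point & $(X_1,X_2,X_3)$ & $\Om$ & Condition on $R$\\
\hline\hline
$P_1$ & $(0,-1,2)$ & $0$ & $\lambda(R)=2$\\
\hline
$P_2$ (case (B)) & $(0,-1-\Omega_*,2)$ & $\Omega_*$ & $\lambda(R)=2/Z_*$\\
\hline
\end{tabular}
\caption{De Sitter critical points of the interacting system.}
\label{Tab:1}
\end{table}

In case (B) we have $\Gamma(0)<0$, so $P_1$ is unstable by Eq.~\eqref{eq:dOm}. The candidate attractor is thus $P_1$ in case (A) and $P_2$ in case (B). Since
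\begin{equation}
\frac{d\ln V}{d\ln F}=Z_*\lambda-2 , \label{eq:dV}
\end{equation}
there is one candidate for each critical point $R_*$ of $V$. We denote it by $P(R_*)$. A solution \emph{tends to} $P(R_*)$ if it exists for all future time and
\begin{equation}
R\to R_*,\qquad 12H^2\to R_*,\qquad X_1\to0,\qquad \Om\to\Omega_*,\qquad Y\to0 .
\end{equation}
The shear, the spatial scalar curvature and the uncoupled fluids then decay. The deceleration parameter $q=-1-h$ tends to $-1$, and $r_{\rm mc}=\Om/\Oc$ tends to $\Omega_*/(1-\Omega_*)$. A subscript $0$ will denote initial values, taken at $N=0$.

\subsection{Analysis of general $f(R)$ models}

\begin{theorem}\label{th:conv}
Suppose that the critical points of $V$ are isolated, and consider solutions that start in $\cD$.
\begin{itemize}
\item[(a)] If $R$ stays in a compact subset of $I$, then the solution tends to $P(R_*)$ for some critical point $R_*$ of $V$.
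\item[(b)] This happens whenever there are $R_1<R_0<R_2$ in $I$ with $\cL_0<\min\{V(R_1),V(R_2)\}$.
\item[(c)] $P(R_*)$ is asymptotically stable in the variables $(R,Z,\Om,Y)$ if and only if $R_*$ is a local minimum of $V$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Along the solution $V$ has a positive lower bound, so $\mathcal G\le\cL_0/V$ is bounded. Hence $Z$ stays in a compact subset of $(0,\infty)$, and by Lemma~\ref{lem:inv} the solution exists for all $N\ge0$. Since $\ln\cL\ge\ln V$ is bounded below, Lemma~\ref{lem:lyap} gives $\int_0^\infty\cE\,dN<\infty$.

By Eqs.~\eqref{eq:dOm}--\eqref{eq:dX}, $d\cE/dN$ is bounded. An integrable function with bounded derivative tends to zero (Barbalat's lemma). Therefore $X_1\to0$, $Y\to0$ and $\Omega\to\Omega_*$. It follows that $\Om\to\Omega_*$, $Z\to Z_*$ and $\mathcal G\to1$.

The monotone function $\cL$ converges, so $V(R)$ converges too. The limit points of $R$ thus form an interval on which $V$ is constant. Critical points are isolated, so this interval is a single point $R_*$. Now $H^2=U/(6FZ)$ has a positive limit, while $d\ln H/dN\to Z_*\lambda(R_*)-2$. The second limit must vanish. Hence $V'(R_*)=0$ and $X_3\to2$.

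(b) We have $V(R)\le\cL\le\cL_0$, so $R$ cannot reach $R_1$ or $R_2$.

(c) Let $R_*$ be a local minimum. Choose $R_1<R_*<R_2$, as close to $R_*$ as we wish, with no other critical point in $[R_1,R_2]$. Data sufficiently near $P(R_*)$ satisfy (b), so they tend to $P(R_*)$. Along the way $\mathcal G\le\cL_0/V(R_*)$, which is close to $1$. Hence $(Z,\Om,Y)$ stays close to $(Z_*,\Omega_*,0)$.

If $R_*$ is not a local minimum, there are data arbitrarily near $P(R_*)$ with $\mathcal G=1$ and $\cL_0<V(R_*)$. These cannot tend to $P(R_*)$.
\end{proof}

We now characterize global attraction. The criterion also covers potentials that level off at a finite height, for which the trapping argument of Theorem~\ref{th:conv}(b) is not enough.

\begin{theorem}\label{th:global}
For a non-marginal admissible interaction, the following are equivalent.
\begin{itemize}
\item[(i)] There is $R_*\in I$ such that every Bianchi I--VIII solution starting in $\cD$, with any uncoupled fluids, tends to $P(R_*)$.
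\item[(ii)] There is $R_*\in I$ such that every flat FLRW solution starting in $\cD$ with $Y=0$ and $\Om\le1$ tends to $P(R_*)$.
\item[(iii)] The function $V=(RF-f)^{1-\Omega_*}/F^2$ has exactly one critical point, this point is a minimum, and
\begin{equation}
\lim_{R\to R_-}F=0,\qquad\lim_{R\to R_+}(RF-f)=\infty . \label{eq:ends}
\end{equation}
\end{itemize}
For a marginal interaction, (i)$\Rightarrow$(ii)$\Rightarrow$(iii) still holds, and (iii)$\Rightarrow$(i) holds if $V\to\infty$ at both ends of $I$.
\end{theorem}

When (i) holds, we call $P(R_*)$ the \emph{global attractor}.

\begin{proof}
The implication (i)$\Rightarrow$(ii) is immediate.

\smallskip
\emph{(iii)$\Rightarrow$(i).} If $V\to\infty$ at both ends, Theorem~\ref{th:conv}(b) applies to all data. This covers the marginal case, so assume now that the interaction is not marginal.

Let $R_*$ be the minimum of $V$. On the maximal interval of existence,
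\[
V(R_*)\le V(R)\le\cL\le\cL_0 .
\]
Thus $\ln V$ and $\mathcal G$ are bounded. So is $\ln Z$, and in case (B) so is $\ln\Om$. By Lemma~\ref{lem:lyap}, $\cE$ is integrable. We show that $\ln F$ is bounded, using
\[
W=\ln F-\frac{Z_*}{2}\ln H+\nu\ln\rhom .
\]
Here $\nu=1/\Gamma'(\Omega_*)>0$ in case (B). In case (A) we set $\nu=0$ and omit the last term.

The bounds just found give $\ln U=(2/Z_*)\ln F+O(1)$ and $2\ln H=\ln U-\ln F+O(1)$. In case (B) they also give $\ln\rhom=\ln U+O(1)$. Consequently
\begin{equation}
W=\Big(\frac12+\frac{Z_*}{4}+\frac{2\nu}{Z_*}\Big)\ln F+O(1). \label{eq:W}
\end{equation}
On the other hand, $-X_1=(\Omega-\Omega_*)+(Z-Z_*)$. With Eqs.~\eqref{eq:constraint} and \eqref{eq:dV} this yields
\begin{equation}
\frac{dW}{dN}=-\frac Z2\,\frac{d\ln V}{d\ln F}+\delta,\qquad
\delta=\Omega-\Omega_*-\nu\Gamma(\Omega)+\frac{Z_*}{2}(\Omega_\sigma-\Omega_k). \label{eq:dW}
\end{equation}
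In case (B), Taylor's theorem gives $\Omega-\Omega_*-\nu\Gamma=O\big((\Omega-\Omega_*)^2\big)$, and $\beta$ has a positive lower bound. In case (A), $\Gamma$ has a positive lower bound on $[0,2]$. In both cases $|\delta|\le\text{const}\times\cE$, so $\delta$ is integrable.

Suppose that $R>R_*$ at some time $N_2$. Let $N_1$ be the last earlier time at which $R=R_*$, or $N_1=0$ if there is none. On $[N_1,N_2]$ we have $d\ln V/d\ln F\ge0$, so
\[
W(N_2)\le W(N_1)+\int|\delta|\,dN .
\]
Since $R(N_1)$ is either $R_*$ or $R_0$, Eq.~\eqref{eq:W} bounds $\ln F(N_2)$ from above, uniformly in $N_2$. The same argument on intervals with $R<R_*$ bounds $\ln F$ from below.

Thus $\ln F$ and $\ln U$ are bounded. By Eq.~\eqref{eq:ends}, $R$ stays in a compact subset of $I$, and Theorem~\ref{th:conv}(a) gives (i).

\smallskip
\emph{(ii)$\Rightarrow$(iii).} In flat FLRW spacetime, the initial values of $R\in I$, $Z>0$ and $\Om$ can be chosen freely. Each critical point of $V$ gives a constant solution, so $R_*$ is the only one. For any $R_0$, the data with $\mathcal G=1$ give $V(R_0)=\cL_0\ge\lim\cL=V(R_*)$. Hence $R_*$ is a minimum.

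Consider the lower end of $I$. While $0\le X_1<1$, Eqs.~\eqref{eq:dOm} and \eqref{eq:dZ} with $h>-2$ give
\[
\frac{d(Z+\Om)}{dN}\le(5+M)(Z+\Om).
\]
Fix $R_0$ and any $N_1>0$, and start with $Z=\Om=\frac14e^{-(5+M)N_1}$. By (ii) the solution exists up to $N_1$, and $X_1=1-Z-\Om\ge\frac12$ on $[0,N_1]$. Therefore $F(N_1)\le F_0e^{-N_1/2}$. Since $N_1$ is arbitrary and $F$ increases with $R$, we conclude that $F\to0$ at $R_-$.

For the upper end, suppose that the increasing function $U$ is bounded. Then $F$ is bounded too, because $dU/dF=R\ge R_0$ on $[R_0,R_+)$. Start at $R_0$ with $\Om=\frac12$ and $Z_0>\frac52$, so that $X_1<-2$. By (ii) there is a first time $N_1$ at which $X_1=-2$. On $[0,N_1]$, Eq.~\eqref{eq:HE} and $\Theta\le2M$ give
\[
\frac{d\ln H_E^2}{dN}\ge-(3+M)|X_1|=-(3+M)\frac{d\ln F}{dN}.
\]
Hence $24H_E^2F^{3+M}=(2-X_1)^2\,UF^{1+M}/Z$ does not decrease there. Initially $(2-X_1)^2/Z\ge Z_0$. At $N_1$ we have $Z=3-\Omega\ge1$, so $(2-X_1)^2/Z\le16$. It follows that
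\[
Z_0\,U_0F_0^{1+M}\le16\sup_I\big(UF^{1+M}\big),
\]
which is false for large $Z_0$. Therefore $U\to\infty$ at $R_+$.
\end{proof}

In the Hu-Sawicki and Starobinsky dark energy models \cite{HS,Star}, $U$ tends to a constant as $R\to\infty$. Theorem~\ref{th:global} shows that no admissible interaction gives them a global de Sitter attractor. This agrees with the accessible curvature singularity that Frolov found without interaction \cite{Frolov}. Theorem~\ref{th:conv}(b) still provides an explicit basin around any minimum of their $V$.

To compare with \cite{Chatterjee}, we record the linearization in flat FLRW spacetime with $Y=0$. There
\begin{equation}
\frac{dX_3}{dN}=-\frac{X_1X_3}{m}-2X_3(X_3-2).
\end{equation}
On the plane $X_3=2$ this equals $-2X_1/m$. The plane used in \cite{Chatterjee} is therefore not invariant, and stability within it does not decide stability in the full system. In the variables $(X_1,X_3,\Om)$, the full Jacobian at $P_2$ is
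\[
\begin{pmatrix}1&2&\eta\\-2/m&-4&0\\ \Omega_*&-2\Omega_*&-\eta\end{pmatrix},
\qquad \eta=\Omega_*\Gamma'(\Omega_*)>0 .
\]
Derivatives of $m$ do not appear, because they multiply $X_1=0$. The characteristic polynomial is $s^3+a_2s^2+a_1s+a_0$, with
\begin{equation}
a_2=3+\eta,\qquad a_1=\frac4m-4+(3-\Omega_*)\eta,\qquad
a_0=4\eta\Big[\frac{1-\Omega_*}{m}-(1+\Omega_*)\Big]. \label{eq:cubic}
\end{equation}
If $a_0<0$, there is a positive eigenvalue. If $0<\Omega_*<1$ and $a_0>0$, then $0<m<1$ and $a_2a_1>\eta(4/m-4)>a_0$. By the Routh-Hurwitz criterion, all eigenvalues have negative real part exactly when
\begin{equation}
0<m<\frac{1-\Omega_*}{1+\Omega_*}. \label{eq:linear}
\end{equation}
As $\Omega_*\to0$ this becomes the vacuum condition of \cite{AGPT}.

Finally, the remaining range $\alpha\le-3$ of the interaction \eqref{eq:Qmain} can be treated directly.

\begin{lemma}\label{lem:strong}
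For the interaction \eqref{eq:Qmain} with $\alpha\le-3$, no solution with $\rhom>0$ satisfies $R\to R_*\in I$, $12H^2\to R_*$ and $X_1\to0$.
\end{lemma}

\begin{proof}
These limits would give $\Omega\to1-2/\lambda(R_*)<1$. Then $\Gamma=3+\alpha(2-\Omega)$ would have a negative limit, and so $\rhom\to\infty$. This contradicts $\kappa^2\rhom\le3FH^2\Omega$.
\end{proof}

\subsection{Analysis of the generalized $\Lambda$-CDM model}

Let $f=(R^b-\Lambda)^c$ \cite{AT}, with $\Lambda>0$, $c\ge1$, $bc\ge1$ and $(b,c)\ne(1,1)$. For $bc<1$ the viability condition $m>0$ fails at large $R$, and $b=c=1$ is general relativity. We have
\begin{align}
F&=bc\,R^{b-1}(R^b-\Lambda)^{c-1},&
U&=(R^b-\Lambda)^{c-1}\big[(bc-1)R^b+\Lambda\big],\\
m&=b-1+\frac{b(c-1)R^b}{R^b-\Lambda},&
\lambda&=\frac{bc\,R^b}{(bc-1)R^b+\Lambda}.
\end{align}
Conditions \eqref{eq:viable} hold on $I=(\Lambda^{1/b},\infty)$ if $c>1$, where $m>bc-1$. If $c=1$ they hold on $I=(0,\infty)$, where $m=b-1$.

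\begin{corollary}\label{cor:lcdm}
For an admissible interaction, this model has a global de Sitter attractor if and only if $bc(1+\Omega_*)<2$. Its curvature is given by
\begin{equation}
R_*^{\,b}=\frac{2\Lambda}{2-bc(1+\Omega_*)}. \label{eq:R1}
\end{equation}
If $bc(1+\Omega_*)\ge2$, then $R$ is unbounded along every solution in $\cD$.

For the interaction \eqref{eq:Qmain}, a global de Sitter attractor exists in exactly two cases:
\[
P_1:\ \ \alpha\ge-\tfrac32,\ \ bc<2;\qquad\qquad
P_2:\ \ -3<\alpha<-\tfrac32,\ \ bc<\frac{2\alpha}{3(1+\alpha)} .
\]
\end{corollary}

\begin{proof}
Eq.~\eqref{eq:ends} holds by inspection. The function $\lambda$ increases strictly, from $1$ (or $0$ if $c=1$) to $bc/(bc-1)$ (or $\infty$ if $bc=1$). At the lower end, $\ln F\to-\infty$ and the slope \eqref{eq:dV} has a negative limit. Hence $V\to\infty$ there.

The equation $\lambda=2/Z_*$ has a solution exactly when $bc(1+\Omega_*)<2$. That solution is Eq.~\eqref{eq:R1}, and it is a minimum of $V$. In this case $V\to\infty$ at the upper end as well. Indeed, for $bc>1$ the slope \eqref{eq:dV} has a positive limit and $F\to\infty$, while for $bc=1$ we have $F\to1$ and $U\to\infty$. Theorem~\ref{th:global} therefore applies, also to marginal interactions.

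If $bc(1+\Omega_*)\ge2$, then $V$ has no critical point. The bound $V\le\cL_0$ keeps $R$ away from $R_-$, so Theorem~\ref{th:conv}(a) forces $R$ to be unbounded.

The last statement follows from Lemma~\ref{lem:strong} and from $1+\Omega_*=3(1+\alpha)/\alpha$ in case (B).
\end{proof}

The consequences for the two points are as follows.
\begin{itemize}
\item $P_1$ point: The planar analysis \cite{Chatterjee} found this point always unstable. In the full system it is the global attractor whenever $\alpha\ge-3/2$ and $bc<2$. This includes $\alpha=-3/2$, where one eigenvalue vanishes.
\item $P_2$ point: In the window $\alpha<-2.15$, $1.85<bc<2.25$ of \cite{Chatterjee}, we have $\Omega_*=2+3/\alpha>3/5$. Then $bc(1+\Omega_*)>2$, so no $R\in I$ corresponds to $P_2$. If one sets $m=bc-1$ as in \cite{Chatterjee}, the point exists formally, but Eq.~\eqref{eq:cubic} gives $a_0<0$ and it is unstable. The true attracting range instead begins at $bc=1$, where the model was designed to be viable.
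\end{itemize}

\subsection{Analysis of the power-law model}

Let $f=R-\gamma R^n$ with $\gamma>0$ and $0<n<1$ \cite{AGPT,LB}. Then
\begin{equation}
F=1-\gamma nR^{n-1},\qquad U=\gamma(1-n)R^n,\qquad
\lambda=\frac{R^{1-n}-\gamma n}{\gamma(1-n)} ,
\end{equation}
and conditions \eqref{eq:viable} hold on $I=\big((\gamma n)^{1/(1-n)},\infty\big)$.

\begin{corollary}\label{cor:power}
For every admissible interaction, this model has a global de Sitter attractor, with
\begin{equation}
R_*^{\,1-n}=\gamma\,\frac{2-n(1+\Omega_*)}{1-\Omega_*}. \label{eq:R2}
\end{equation}
For the interaction \eqref{eq:Qmain}, such an attractor exists if and only if $\alpha>-3$. It is $P_1$ for $\alpha\ge-3/2$ and $P_2$ for $-3<\alpha<-3/2$.
\end{corollary}

\begin{proof}
The function $\lambda$ increases strictly from $0$ to $\infty$. By Eq.~\eqref{eq:dV}, $V$ has a single critical point, given by Eq.~\eqref{eq:R2}, and it is a minimum. At the lower end, $F\to0$ while $U$ has a positive limit. At the upper end, $F\to1$ and $U\to\infty$. Hence Eq.~\eqref{eq:ends} holds and $V\to\infty$ at both ends. Theorem~\ref{th:global} and Lemma~\ref{lem:strong} give the result.
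\end{proof}

\begin{itemize}
\item $P_1$ point: For $0<n<1$, the planar analysis required $\alpha\gtrsim5.5$. The exact threshold is $\alpha=-3/2$ for every $n$, and the attraction is global.
\item $P_2$ point: The planar analysis found no stable range. In the full system $P_2$ is the global attractor whenever it exists with $0<\Om<1$, and
\[
r_{\rm mc}\longrightarrow-\frac{2\alpha+3}{\alpha+3}.
\]
Every positive ratio is obtained for exactly one $\alpha$. Equal densities correspond to $\alpha=-2$.
\end{itemize}

Both corollaries also apply to the interaction \eqref{eq:Qprod} with $-5\le\alpha\le0$, including the radiation of \cite{CRDB}. For example, at $\alpha=-30/7$ every solution of the power-law model that starts in $\cD$ has $\Om\to3/10$.

\section{Conclusion}
\label{Sec:5}

We have shown that $H_E^2/\rhom^{\,\Omega_*}$ is a Lyapunov function for a class of coupled curvature-matter systems, for every $f$ satisfying Eq.~\eqref{eq:viable}. The approach to de Sitter space is governed by the single function $V=(RF-f)^{1-\Omega_*}/F^2$. Among its isolated critical points, the minima are exactly the stable states. For a non-marginal interaction, the attraction is global exactly when $V$ is a single well and Eq.~\eqref{eq:ends} holds. Global attraction among flat FLRW solutions then implies global attraction in Bianchi types I--VIII, with baryons and radiation present. Table~\ref{Tab:2} collects the outcome for the interaction \eqref{eq:Qmain}.

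\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Coupling & Final $\Om$ & $(R^b-\Lambda)^c$, $bc\ge1$ & $R-\gamma R^n$, $0<n<1$\\
\hline\hline
$\alpha\ge-3/2$ & $0$ & $P_1$ if and only if $bc<2$ & $P_1$\\
\hline
$-3<\alpha<-3/2$ & $2+3/\alpha$ & $P_2$ if and only if $bc<\frac{2\alpha}{3(1+\alpha)}$ & $P_2$\\
\hline
$\alpha\le-3$ & -- & none & none\\
\hline
\end{tabular}
\caption{Global de Sitter attractors for $\cQ=\alpha H\rhom(1+\Oc)$.}
\label{Tab:2}
\end{table}

These results concern homogeneous backgrounds. They do not cover Bianchi type IX, inhomogeneous perturbations or the singular coupling of \cite{CG}, and they do not establish agreement with observations. In particular, the interaction \eqref{eq:Qmain} stays active at $\Oc=0$, where it changes the dilution law of dark matter to $\rhom\propto a^{-(3+\alpha)}$. The interaction \eqref{eq:Qprod} vanishes there. In the power-law model it makes any chosen matter fraction in $(0,2/5]$ the common limit of all solutions that start with $\rhom>0$ and $\rho_{\rm curv}\ge0$.

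\end{document}
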